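\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Ex}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{Duplication formulae and the multinomial Lancaster problem for an arbitrary basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
{\small
Diaconis and Griffiths (2019) prove a duplication formula for the reproducing kernel polynomials on the multinomial distribution. They deduce that a reversible chain with multivariate Krawtchouk eigenfunctions is a mixture of Ehrenfest urns, provided its eigenvalues depend only on total degree. We remove this proviso, allowing any elementary basis and any grouping of its elements. The duplication formula is extended to this setting. For each number of balls $N\ge2$ we give a necessary and sufficient condition for every chain to be a mixture of urns, and show that it holds exactly when the chains form a simplex. For large $N$ the condition is a hypergroup property for a single ball. With no condition at all, one step of any such chain can be coupled with one step of a mixture of urns so that they differ by $O(\sqrt N)$ balls. This order is attained for every basis and grouping for which the hypergroup property fails.

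\medskip\noindent
\emph{Keywords:} duplication formula; Ehrenfest urns; finite de Finetti theorem; hypergroup property; Lancaster distributions; multivariate Krawtchouk polynomials.
}

\section{Introduction and summary}

We first recall the known duplication formulae on the multinomial distribution and then outline the results.

Let $\X_N=\{x\in\Z_+^d:|x|=N\}$ be the configurations of $N$ balls of $d\ge2$ colours, and let $m(x)=m(x;p)=\binom Nx\prod_jp_j^{x_j}$ with all $p_j>0$. Griffiths (1971) associates a system of orthogonal polynomials on $m$, the multivariate Krawtchouk polynomials, with each orthonormal basis $u$ on $p$. The Lancaster problem asks for the eigenvalue sequences of all $m$-reversible Markov chains with these eigenfunctions. Eagleson (1969) solved it for $d=2$. For larger $d$ two cases have been treated.

The first is that of eigenvalues depending only on total degree. Let $Q_n(x,y)$ be the reproducing kernel polynomial of degree $n$, and let $Q_n(z;N,1-q)$ be the 1-dimensional Krawtchouk polynomial, equal to $1$ at $z=0$. Diaconis and Griffiths (2019, Theorem 4) show that if $0<q\le\min_jp_j$ then
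\begin{equation}\label{DG}
Q_n(x,y)=\binom Nn\Big(\frac{1-q}{q}\Big)^n\,\E\big[Q_n(Z;N,1-q)\big]
\end{equation}
for a random variable $Z$ whose law depends on $x,y$. Their Theorem 6 identifies the admissible eigenvalues as the mixtures over $z$ of $Q_n(z;N,1-q)$, with $q=\min_jp_j$. The extreme chains are Ehrenfest urns.

The second case is that of a basis $u$ with the hypergroup property. Diaconis and Griffiths (2014) show that the polynomials have this property exactly when $u$ does, and obtain a Lancaster characterization under that assumption. They ask for a full solution of the Lancaster problem. The assumption is restrictive: for uniform $p$ it can hold only if $d$ is a power of $2$ (Bakry and Huet, 2008). Griffiths (2016) makes the same assumption for Poisson and negative binomial vectors.

Here the basis is arbitrary. Its non-constant elements are divided into $r$ groups, and eigenvalues may depend on the degree in each group. Thus $r=1$ is the setting of \eqref{DG}, while $r=d-1$ puts no restriction on the eigenvalues. The chains on a single ball form a polytope $P\subset\R^r$, and the results are expressed through $P$.

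Theorem \ref{dup} gives a duplication formula for each simplex in $P$ surrounding the origin, and contains \eqref{DG}. Theorem \ref{exact} determines, for each $N\ge2$, exactly when a Lancaster characterization by urns holds. For $N\ge r+1$ the criterion is a hypergroup property (H) of the grouped basis. Theorem \ref{dich} covers every basis. If $\Delta_N$ is the largest Wasserstein distance from an admissible chain to the mixtures of urns, then for all $N\ge r+1$
\[
\Delta_N=0\ \text{ if (H) holds},\qquad c\sqrt N\le\Delta_N\le C\sqrt N\ \text{ if (H) fails}.
\]
The proof of Theorem \ref{dup} and the sufficiency half of Theorem \ref{exact} follow the pattern of the two papers of Diaconis and Griffiths. The main work is in the converse statements and in Theorem \ref{dich}.

\section{Kernel polynomials for a grouped basis}

Here we define the kernel polynomials, their Poisson kernel and the urn models.

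Let $u^{(0)}\equiv1,u^{(1)},\dots,u^{(d-1)}$ be a real orthonormal basis on $p$. For $k\in\Z_+^{d-1}$ with $|k|\le N$, let $Q_k(x;u)$ be the coefficient of $t^k$ in
$\prod_j\big(1+\sum_{\alpha\ge1}t_\alpha u_j^{(\alpha)}\big)^{x_j}$.
These polynomials form an orthogonal basis on $m$, with squared norms $\binom Nk=N!/\big((N-|k|)!\prod_\alpha k_\alpha!\big)$ (Griffiths, 1971).

Partition $\{1,\dots,d-1\}$ into non-empty groups $B_1,\dots,B_r$. For each of the $D=\binom{N+r}r$ indices $n\in\Z_+^r$ with $|n|\le N$, define
\[
Q_n(x,y)=\sum_k\binom Nk^{-1}Q_k(x;u)Q_k(y;u),
\]
summing over $k$ such that $\sum_{\alpha\in B_l}k_\alpha=n_l$ for all $l$. A \emph{Lancaster sequence} is a real array $\rho=(\rho_n)_{|n|\le N}$ with $\rho_0=1$ and
\[
K_\rho(x,y):=m(y)\sum_n\rho_nQ_n(x,y)\ge0\qquad(x,y\in\X_N).
\]
Then $K_\rho$ is a reversible transition matrix with eigenvalues $\rho_n$, and $m(x)K_\rho(x,y)$ is a bivariate multinomial distribution. Write $\Lan_N$ for the set of Lancaster sequences. It is bounded, and contains all sequences with $\rho_0=1$ whose other terms are small, so it is a polytope of dimension $D-1$.

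For $w\in\R^r$ put
\[
E_l(i,j)=\sum_{\alpha\in B_l}u_i^{(\alpha)}u_j^{(\alpha)},\qquad
\ell_{ij}(w)=1+\sum_{l=1}^rw_lE_l(i,j),\qquad A_w(i,j)=p_j\ell_{ij}(w).
\]
With $\one=(1,\dots,1)$, the affine \emph{forms} $\ell_{ij}$ satisfy
\[
\ell_{ij}=\ell_{ji},\qquad\ell_{ij}(0)=1,\qquad\ell_{ij}(\one)=\delta_{ij}/p_i,\qquad\textstyle\sum_jp_j\ell_{ij}\equiv1.
\]
In particular no form is constant, and proportional forms are equal. The matrix $A_w$ is stochastic exactly when $w$ belongs to
\[
P=\{w\in\R^r:\ell_{ij}(w)\ge0\text{ for all }i,j\}.
\]
This is a polytope with $0$ in its interior. A form vanishing on a facet of $P$ is a \emph{facet form}. \emph{Row $i$} is the set of forms $\{\ell_{i1},\dots,\ell_{id}\}$.

\begin{lem}\label{poisson}
List the colours of the balls of $x$ as $i_1,\dots,i_N$ and those of $y$ as $j_1,\dots,j_N$. The Poisson kernel is
\begin{equation}\label{perm}
G_{xy}(w):=\sum_nQ_n(x,y)w^n=\frac1{N!}\sum_{\sigma\in\mathcal S_N}\prod_{s=1}^N\ell_{i_sj_{\sigma(s)}}(w).
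\end{equation}
\end{lem}

\begin{proof}
This is a form of the contingency table expansion of Griffiths (1971). Expanding the product gives a sum over words $(\alpha_1,\dots,\alpha_N)$ in $\{0,\dots,d-1\}$. For a word containing each $\alpha\ge1$ exactly $k_\alpha$ times, the average of $\prod_su^{(\alpha_s)}_{j_{\sigma(s)}}$ over $\sigma$ is $\binom Nk^{-1}Q_k(y;u)$. The sum of $\prod_su^{(\alpha_s)}_{i_s}$ over all such words is $Q_k(x;u)$.
\end{proof}

In particular $G_{Ne_i,y}=\prod_j\ell_{ij}^{y_j}$, so every product of $N$ forms from one row is a Poisson kernel.

Let $\Pi_N$ be the space of polynomials in $w$ of degree at most $N$. We identify an array $\rho$ with the linear functional on $\Pi_N$ given by $\rho[w^n]=\rho_n$. Then $K_\rho(x,y)=m(y)\rho[G_{xy}]$, and \eqref{perm} gives the generating function
\begin{equation}\label{pgf}
\sum_yK_\rho(x,y)t^y=\rho\Big[\prod_{s=1}^N\sum_jA_w(i_s,j)t_j\Big].
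\end{equation}
Let $\G_N$ be the convex cone generated by the $G_{xy}$. It contains $1=\sum_{x,y}m(x)m(y)G_{xy}$. By Farkas' lemma it therefore consists of all $g\in\Pi_N$ with $\rho[g]\ge0$ for every $\rho\in\Lan_N$. Its elements are non-negative on $P$.

The space $\Pi_N$ is the $N$th symmetric power of $\Pi_1$. So functionals $\rho$ on $\Pi_M$ and $\rho'$ on $\Pi_{N-M}$ have a commutative and associative product, defined for affine $g_1,\dots,g_N$ by
\[
(\rho\odot\rho')[g_1\cdots g_N]=\binom NM^{-1}\sum_{|S|=M}\rho\Big[\prod_{s\in S}g_s\Big]\,\rho'\Big[\prod_{s\notin S}g_s\Big].
\]
By \eqref{perm},
\begin{equation}\label{split}
(\rho\odot\rho')[G_{xy}]=\E\big(\rho[G_{x'y'}]\,\rho'[G_{x-x',\,y-y'}]\big),
\end{equation}
where $x'$ and $y'$ are independent uniform sub-samples of $M$ balls from $x$ and $y$. A point $a\in\R^r$ acts on $\Pi_1$ by evaluation, and $a^{\odot N}$ is then evaluation at $a$ on $\Pi_N$.

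For $a_1,\dots,a_N\in P$ we call $a_1\odot\cdots\odot a_N$ an \emph{urn sequence}. By \eqref{pgf} it corresponds to the following Ehrenfest urn: \emph{draw the balls in random order and recolour the $s$th ball according to $A_{a_s}$, independently of the others.} The convex hull $\U_N$ of the urn sequences is a compact subset of $\Lan_N$.

The condition governing the results is

\medskip
\noindent(H)\quad\emph{$P$ is a simplex and all its facet forms lie in one row.}
\medskip

\noindent Equivalently, there are colours $o,j_0,\dots,j_r$ such that every $\ell_{ij}$ is a convex combination of $\ell_{oj_0},\dots,\ell_{oj_r}$.

\begin{Ex}\label{ex1}
If $r=1$ then $\ell_{ij}=1-w+w\delta_{ij}/p_i$ and $P=[-p_o/(1-p_o),1]$, where $p_o=\min_jp_j$. So (H) always holds. If $r=d-1$ then (H) says that, for some colour $o$, the scaled basis $\tilde u^{(l)}=u^{(l)}/u_o^{(l)}$ is well defined and satisfies $\tilde u_i^{(l)}\tilde u_j^{(l)}=\sum_kc_{ijk}\tilde u_k^{(l)}$ for all $l\ge0$, with $c_{ijk}\ge0$. This is the usual hypergroup property.
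\end{Ex}

\begin{Ex}
Divide the colours into at least two families, each with at least two colours, and let $F_i$ be the family of $i$. Take $r=2$, with the first group spanning the mean zero functions that are constant on families. Then
\[
\ell_{ij}=1-w_1+(w_1-w_2)\frac{\mathbb I\{j\in F_i\}}{p(F_i)}+w_2\frac{\delta_{ij}}{p_i}.
\]
The forms correspond to the points $(0,0)$, $(1/p(F_i),0)$ and $(1/p(F_i),1/p_i)$ of a plane. Hence (H) holds exactly when some colour minimizes both $p(F_i)$ and $p_i/p(F_i)$.
\end{Ex}

\section{Duplication formula}

This section extends \eqref{DG}, with a simplex taking the place of the parameter $q$.

Let $\Sigma\subset\R^r$ be a simplex with vertices $a_0,\dots,a_r$ and with $0$ in its interior. Write its barycentric coordinates as $\pi_bf_b(w)$, where $f_b(0)=1$, so that $\pi$ is a positive probability vector. For $z\in\Z_+^{r+1}$ with $|z|=N$ put
\[
\rho^z=a_0^{\odot z_0}\odot\cdots\odot a_r^{\odot z_r},\qquad f^z=\prod_bf_b^{z_b}.
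\]
Define Krawtchouk polynomials $\kappa_n(z)=\rho^z_n$ and $\kappa_n^*(z)$ in $z$, with generating functions
\[
\sum_n\binom Nn\kappa_n(z)t^n=\prod_b(1+t\cdot a_b)^{z_b},\qquad\sum_n\kappa_n^*(z)w^n=f^z(w).
\]
Since $f_b(a_{b'})=\delta_{bb'}/\pi_b$, we have $\rho^z[f^{z'}]=\delta_{zz'}/m(z;\pi)$. There are $D$ vectors $z$, so $\kappa$ and $\kappa^*$ are biorthogonal on $m(\cdot\,;\pi)$, and every $g\in\Pi_N$ and every functional $\rho$ have the expansions
\begin{equation}\label{dual}
g=\sum_zm(z;\pi)\rho^z[g]\,f^z,\qquad\rho=\sum_zm(z;\pi)\rho[f^z]\,\rho^z .
\end{equation}

\begin{thm}\label{dup}
Let $K(x,y,z)=\sum_n\kappa_n(z)Q_n(x,y)$.

\noindent\emph{(a)} $K(x,y,z)\ge0$ for all $x,y,z$ if and only if $\Sigma\subseteq P$.

\noindent\emph{(b)} In that case $\varphi_{xy}(z)=m(z;\pi)K(x,y,z)$ is a probability distribution, and
\[
Q_n(x,y)=\E_{\varphi_{xy}}\big[\kappa_n^*(Z)\big]\qquad(|n|\le N).
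\]
To generate $Z$, match the balls of $x$ with those of $y$ uniformly at random. Independently give each pair of colours $(i,j)$ the label $b$ with probability $\pi_b\ell_{ij}(a_b)$, and count the labels.
\end{thm}

\begin{proof}
(a) We have $K(x,y,z)=\rho^z[G_{xy}]$, and $\rho^z$ is an urn sequence if $\Sigma\subseteq P$. Conversely, given $i,j,b$, choose $k$ with $\ell_{ik}(a_b)>0$. Then
$K(Ne_i,(N-1)e_k+e_j,Ne_b)=\ell_{ik}(a_b)^{N-1}\ell_{ij}(a_b)$, which forces $\ell_{ij}(a_b)\ge0$.

(b) By \eqref{dual}, $G_{xy}=\sum_z\varphi_{xy}(z)f^z$. Setting $w=0$ shows that $\varphi_{xy}$ has mass $1$, and the coefficient of $w^n$ is the duplication formula. The description of $Z$ follows on substituting $\ell_{ij}=\sum_b\pi_b\ell_{ij}(a_b)f_b$ in \eqref{perm}.
\end{proof}

\begin{rmk}
Take $r=1$, $a_0=1$ and $a_1=-q/(1-q)$. Then $\pi=(q,1-q)$, $\kappa_n(z)=Q_n(z_1;N,1-q)$ and $\kappa_n^*=\binom Nn\big((1-q)/q\big)^n\kappa_n$. By Example \ref{ex1}, $\Sigma\subseteq P$ means $q\le\min_jp_j$. This recovers \eqref{DG}.
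\end{rmk}

\section{Bivariate distributions and mixtures of urns}

We now decide when the duplication formula leads to a Lancaster characterization. For one ball there is nothing to decide, since $\Lan_1=\U_1=P$.

\begin{thm}\label{exact}
For each $N\ge2$ the following are equivalent.

\noindent\emph{(i)} $\Lan_N=\U_N$, that is, every chain $K_\rho$ is a mixture of Ehrenfest urns.

\noindent\emph{(ii)} $\Lan_N$ is a simplex.

\noindent\emph{(iii)} $P$ is a simplex, and every set of at most $N$ facet forms lies in a row.

\noindent When they hold, take $\Sigma=P$. Then $\rho\in\Lan_N$ if and only if $\rho_n=\E[\kappa_n(Z)]$ for a random vector $Z\in\Z_+^{r+1}$ with $|Z|=N$, and the law of $Z$ is unique.
\end{thm}

Condition (H) implies (iii), and for $N\ge r+1$ the two are the same. The proof needs two lemmas. A \emph{facet function} of a polytope is an affine function that is non-negative on it and vanishes there exactly on a facet.

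\begin{lem}\label{rows}
Let $\Sigma\subseteq P$ be a polytope with non-empty interior, and let $g_1,g_2,\dots$ be facet functions of $\Sigma$, with repetitions allowed.

\noindent\emph{(a)} If a polynomial $g$ satisfies $0\le g\le Cg_1\cdots g_k$ on $\Sigma$, then $g_1\cdots g_k$ divides $g$.

\noindent\emph{(b)} If $g_1\cdots g_N\in\G_N$, then some row contains positive multiples of all of $g_1,\dots,g_N$.
\end{lem}

\begin{proof}
(a) The polynomial $g$ vanishes on an open subset of the hyperplane $g_1=0$, so $g_1$ divides it. After division the inequalities hold in the interior of $\Sigma$, and hence on $\Sigma$. Repeat.

(b) Choose $G_{xy}$ occurring with positive weight in a representation of $g_1\cdots g_N$, and put $M_{st}=\ell_{i_sj_t}$. Each product in \eqref{perm} lies between $0$ and $Cg_1\cdots g_N$ on $\Sigma$. By (a) and unique factorization, its factors are positive multiples of $g_1,\dots,g_N$ in some order. So the multiset $\{M_{s\sigma(s)}\}_{s\le N}$ does not depend on $\sigma$. Comparing permutations that differ by a transposition gives the equality of multisets
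\[
\{M_{st},M_{s't'}\}=\{M_{st'},M_{s't}\}\qquad(s\ne s',\ t\ne t').
\]
Suppose that for some $s$ the entry $M_{st}$ is not constant in $t$. For any $t$ there is $t'$ with $M_{st'}\ne M_{st}$, and the display gives $M_{s't}=M_{st}$ for all $s'$. Then all the forms $M_{tt}=M_{st}$ lie in row $i_s$. If there is no such $s$, then all the forms $M_{ss}=M_{s1}=\ell_{j_1i_s}$ lie in row $j_1$.
\end{proof}

For a polynomial $\Phi$ of degree at most $2$, write $\Phi(a,a')=(a\odot a')[\Phi]$ for its symmetric bi-affine polar form. The next lemma is a version for symmetric tensors of the theorem of Aubrun, Lami and Palazuelos (2019) that the minimal and maximal tensor products of two non-simplicial polyhedral cones differ. As there, the essential case is that of polygons.

\begin{lem}\label{simplex}
Suppose that a polytope $\Sigma$ has the following property.

\noindent$(*)$ Every $\Phi$ with $\Phi(a,a')\ge0$ on $\Sigma\times\Sigma$ is a sum of products of two affine functions that are non-negative on $\Sigma$.

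\noindent Then $\Sigma$ is a simplex.
\end{lem}

\begin{proof}
First let $\Sigma$ be a polygon with four distinct consecutive vertices $a_1,\dots,a_4$. Let $f,f'$ be facet functions of the disjoint edges $a_1a_2$ and $a_3a_4$. Let $g\not\equiv0$ be affine with $g(a_1)=g(a_3)=0$, and put $\Phi=ff'+\varepsilon g^2$. The polar form of $ff'$ is positive at a pair of vertices $a,a'$ unless both lie on $a_1a_2$ or both lie on $a_3a_4$. In those cases $g(a)g(a')\ge0$. So the polar form of $\Phi$ is non-negative on $\Sigma\times\Sigma$ for small $\varepsilon>0$. It vanishes at $(a_1,a_1)$, $(a_3,a_3)$, $(a_1,a_2)$ and $(a_3,a_4)$.

If $(*)$ held, $\Phi$ would be a sum of products of two facet functions, each with a polar form vanishing at these four pairs. No edge contains both $a_1$ and $a_3$. So in each product one factor vanishes at $a_1$ but not $a_3$, and the other at $a_3$ but not $a_1$. The last two pairs force these factors to vanish at $a_2$ and $a_4$ respectively. Thus $\Phi$ is a multiple of $ff'$, contradicting $\Phi(a_2)>0$.

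In higher dimensions use induction. Property $(*)$ passes to a facet $F$ with facet function $f$. Indeed, extend a given $\Phi$ from the affine hull of $F$ to the whole space. For large $C$ the polar form of $\Phi+Cf$ is non-negative at all pairs of vertices of $\Sigma$. Apply $(*)$ and restrict to $F$.

Property $(*)$ also passes to the polar polytope. If $\mathcal C$ is the cone over $\Sigma$ and $\mathcal C^*$ is its dual, then $(*)$ says that the cones generated by symmetric products of two elements of $\mathcal C$, and of two elements of $\mathcal C^*$, are dual to each other. Both are polyhedral, so this statement is symmetric in $\mathcal C$ and $\mathcal C^*$.

By induction all facets of $\Sigma$ and of its polar are simplices. A polytope of dimension at least $3$ that is both simplicial and simple is a simplex (Ziegler, 1995, Chapter 0).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
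\textbf{(iii) implies (i) and (ii).} Take $\Sigma=P$. By Theorem \ref{dup}, each $G_{xy}$ is a convex combination of the $f^z$. By (iii), each $f^z$ is one of the $G_{xy}$. So an array with $\rho_0=1$ lies in $\Lan_N$ exactly when all $\rho[f^z]\ge0$. By \eqref{dual}, $\Lan_N$ is the simplex whose vertices are the urn sequences $\rho^z$. This also proves the last assertion of the theorem.

\medskip\noindent
\textbf{(i) implies (iii).} Under (i), $\G_N$ contains every polynomial on which all urn sequences are non-negative. It therefore contains every product of $N$ facet forms, and Lemma \ref{rows}(b) gives the condition on rows.

Now let $\Phi$ have a non-negative polar form on $P\times P$, and let $f$ be a facet form. All urn sequences are non-negative on $\Phi f^{N-2}$, so this polynomial is a positive combination of products of $N$ forms. Each such product lies between $0$ and $Cf^{N-2}$ on $P$. By Lemma \ref{rows}(a), $N-2$ of its factors equal $f$. Cancelling them shows that $P$ has property $(*)$, so $P$ is a simplex.

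\medskip\noindent
\textbf{(ii) implies (i).} Call row $i$ \emph{full} if $E_l(i,i)>0$ for all $l$. The functions $1,E_1(i,\cdot),\dots,E_r(i,\cdot)$ are then non-zero and orthogonal, so the forms of a full row span $\Pi_1$.

\smallskip\noindent
\emph{Step 1: there is a full row.} The identity chain $\iota=\one^{\odot N}$ has $\iota[G_{xy}]=\delta_{xy}/m(x)$. It is a vertex of $\Lan_N$, being the only point that annihilates all $G_{xy}$ with $x\ne y$. Each facet of $\Lan_N$ has an equation $\rho[G_{xy}]=0$, and it contains $\iota$ exactly when $x\ne y$. Since $\Lan_N$ is a simplex, just one facet misses $\iota$; let it be given by $G_{x^*x^*}$. It follows that
\begin{equation}\label{diag}
\text{$\G_N$ is generated by $G_{x^*x^*}$ and the $G_{xy}$ with $x\ne y$.}
\end{equation}

The functional $\lambda=0^{\odot N}-m(x^*)\iota$ has $\lambda[G_{xy}]=1-\delta_{xy}m(x^*)/m(x)$. It is non-negative on the generators in \eqref{diag}, and hence on every $G_{xx}$. So $x^*$ minimizes $m$. Now $m(x)\ge(\min_jp_j)^N$, with equality attained, and only when all balls have the same colour. Hence $x^*=Ne_o$ for some $o$.

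Suppose that $E_l(o,o)=0$. Then $Q_{e_l}(x^*,x^*)=NE_l(o,o)=0$. The kernel $Q_{e_l}$ is non-zero and positive semidefinite, so $M=\max_{x,y}|Q_{e_l}(x,y)|>0$ is attained at a diagonal entry $(x,x)$. Subtract from $\lambda$ the functional that takes $1/M$ times the coefficient of $w_l$. The result is still non-negative on the generators in \eqref{diag}, but equals $-m(x^*)/m(x)<0$ on $G_{xx}$. This contradiction shows that row $o$ is full.

\smallskip\noindent
\emph{Step 2: $P$ is a simplex.} The forms $\ell_{oj}$, $j\ne o$, span the affine functions vanishing at $\one$. So the $G_{Ne_o,y}$ with $y_o\le N-2$ span the polynomials in $\Pi_N$ that vanish at $\one$ together with their gradient. The functionals with $\rho_0=1$ that annihilate these are
\[
\lambda_a=a\odot\one^{\odot(N-1)}:\ g\longmapsto g(\one)+N^{-1}\nabla g(\one)\cdot(a-\one),\qquad a\in\R^r.
\]
For all $i,j$,
\begin{equation}\label{oneball}
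\lambda_a[\ell_{ii}^{N-1}\ell_{ij}]\ \text{ is a positive multiple of }\ \ell_{ij}(a).
\end{equation}
Hence $\lambda_a\in\Lan_N$ exactly when $a\in P$, and $a\mapsto\lambda_a$ identifies $P$ with a face of $\Lan_N$. So $P$ is a simplex.

Take $\Sigma=P$, with vertices labelled so that $a_0=\one$. For $b\ge1$ the vertex $\lambda_{a_b}$ lies on the facet $\rho[\ell_{oo}^N]=0$ opposite $\iota$. By \eqref{oneball}, $\ell_{oo}(a_b)=0$. Thus $f_0=\ell_{oo}$.

\smallskip\noindent
\emph{Step 3: every facet form lies in a full row.} Fix $b\ge1$. Let $g\in\G_N$ be the polynomial such that $\rho[g]$ is the barycentric coordinate of $\Lan_N$ at the vertex $\lambda_{a_b}$. For any $G\in\G_N$ we have $G-\lambda_{a_b}[G]\,g\in\G_N$. So $0\le g\le CG$ on $P$ whenever $\lambda_{a_b}[G]>0$.

By \eqref{oneball} this applies to $G=\ell_{ii}^{N-1}\ell_{ij}$, where $\ell_{ij}=f_b$. It also applies to $G=\ell_{oo}^{N-1}\ell_{ok}$, where $k$ is chosen with $\ell_{ok}(a_b)>0$. By Lemma \ref{rows}(a), both $f_b$ and $f_0^{N-1}$ divide $g$, so $g$ is a positive multiple of $f_0^{N-1}f_b$. Since $N\ge2$, Lemma \ref{rows}(b) puts $f_0$ and $f_b$ in a common row $i'$. The only form of that row not vanishing at $\one$ is $\ell_{i'i'}$. Hence $\ell_{i'i'}=\ell_{oo}$, and row $i'$ is full.

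\smallskip\noindent
\emph{Step 4: every $\rho^z$ is a vertex of $\Lan_N$.} For each $b$ with $z_b<N$, multiply $f_b^{z_b+1}$ by all products of $N-z_b-1$ forms from a full row containing $f_b$. The resulting polynomials are among the $G_{xy}$, so their common annihilator in $\Lan_N$ is a face. This face contains $\rho^z$, because $f_b$ vanishes at all but $z_b$ of the factors of $\rho^z$. The polynomials span the spaces $f_b^{z_b+1}\Pi_{N-z_b-1}$, and every $f^{z'}$ with $z'\ne z$ lies in one of these spaces. By \eqref{dual} the face is $\{\rho^z\}$.

A simplex of dimension $D-1$ has no vertices besides these $D$. So $\Lan_N=\U_N$.
\end{proof}

For unrestricted eigenvalues three balls are enough to detect the hypergroup property.

\begin{cor}
Let $r=d-1$ and $N\ge3$. Then (i) and (ii) hold if and only if the basis $u$ has the hypergroup property.
\end{cor}

\begin{proof}
We need only deduce (H) from (i)--(iii). By Steps 1 and 2, $f_0=\ell_{oo}$ and all $u_o^{(l)}\ne0$. On coefficient vectors of affine functions use the inner product $\langle g,g'\rangle=\sum_{l=0}^{d-1}g_lg'_l/(u_o^{(l)})^2$. If row $i$ contains $f_0$, then $\ell_{ii}=\ell_{oo}$, and so
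\[
\langle\ell_{ij},\ell_{ik}\rangle=\sum_lu_j^{(l)}u_k^{(l)}=\delta_{jk}/p_j.
\]
By (iii) any two facet forms lie in such a row, so the $d$ facet forms are orthogonal. The $d$ forms of row $o$ are orthogonal convex combinations of them, and therefore use disjoint sets of facet forms. So they are the facet forms.
\end{proof}

\section{Markov chains for an arbitrary basis}

This section measures how far a chain can be from a mixture of urns. Below, $|\cdot|$ is the $\ell^1$ norm on vectors, and $c,C$ are positive constants depending only on $p$, $u$ and the grouping. For $\rho,\rho'\in\Lan_N$ define
\[
\mathcal W(\rho,\rho')=\max_{x\in\X_N}\ \min\ \E|Y-Y'|,\qquad
\Delta_N=\max_{\rho\in\Lan_N}\ \min_{\rho'\in\U_N}\mathcal W(\rho,\rho'),
\]
where the first minimum is over couplings of $Y\sim K_\rho(x,\cdot)$ and $Y'\sim K_{\rho'}(x,\cdot)$. If (H) holds then $\Delta_N=0$ for all $N$, by Theorem \ref{exact}.

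\begin{thm}\label{dich}
\emph{(a)} For every $N$ and every $\rho\in\Lan_N$ there is a random point $W\in P$ such that the sequence $\rho'_n=\E[W^n]$ satisfies $\mathcal W(\rho,\rho')\le C\sqrt N$. In particular $\Delta_N\le C\sqrt N$.

\noindent\emph{(b)} If (H) fails, then $\Delta_N\ge c\sqrt N$ for all $N\ge r+1$.

\noindent\emph{(c)} If (H) fails, then for each $N$ there is $\rho\in\Lan_N$ such that, in every representation of $\rho$ as a real linear combination of urn sequences, the absolute values of the coefficients sum to at least $ce^{cN}$.
\end{thm}

The chain $K_{\rho'}$ in (a) picks one random matrix $A_W$ and recolours all balls independently with it. So (a) is a finite de Finetti theorem in the spirit of Diaconis and Freedman (1980). It differs from theirs, and from versions for convex state spaces such as Barrett and Leifer (2009) and Zeiss et al.\ (2026), in that positivity is assumed only for the colour counts, not for labelled balls. From the latter work we borrow the idea of estimating $w$ by a single experiment.

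\begin{lem}\label{est}
There are a probability vector $\nu$ and points $v_1,\dots,v_d\in\R^r$, not depending on $N$, with the following property. Let $\rho\in\Lan_N$, draw $X\sim m(\cdot\,;\nu)$ and $Y\sim K_\rho(X,\cdot)$, and list the points $v_j$, each repeated $Y_j$ times, in uniformly random order as $V_1,\dots,V_N$. Then for all complex affine functions $g,g_1,\dots,g_N$,
\begin{equation}\label{estim}
\rho[g^N]=\E\prod_jg(v_j)^{Y_j},\qquad\rho[g_1\cdots g_N]=\E\prod_sg_s(V_s).
\end{equation}
\end{lem}

\begin{proof}
Choose $\alpha_l\in B_l$, and $\eta>0$ so small that $\nu_i=p_i\big(1+\eta\sum_lu_i^{(\alpha_l)}\big)$ is positive. Put $v_j=\eta^{-1}(u_j^{(\alpha_1)},\dots,u_j^{(\alpha_r)})$. Orthonormality gives
\[
(\nu A_w)_j=p_j\Big(1+\eta\sum_lw_lu_j^{(\alpha_l)}\Big),\qquad\sum_j(\nu A_w)_jv_j=w.
\]
By \eqref{pgf}, $\E[t^Y]=\rho\big[(\sum_j(\nu A_w)_jt_j)^N\big]$. Setting $t_j=g(v_j)$ gives the first identity. The second follows by polarization.
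\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}(a)]
Take $V_1,\dots,V_N$ from Lemma \ref{est}, with average $\bar V$. Fix $x$, with colours $i_1,\dots,i_N$, and now let $Y\sim K_\rho(x,\cdot)$. By \eqref{pgf} and \eqref{estim}, the law of $Y$ is
\[
\E[\mu_1*\cdots*\mu_N],\qquad\mu_s=\sum_jA_{V_s}(i_s,j)\,\delta_{e_j}.
\]
Each $\mu_s$ is a signed measure on $\R^d$ of mass $1$, with total variation at most a constant $B$. It need not be positive, because $V_s$ need not lie in $P$. We correct this by adding noise.

Let $\psi(\zeta)$ be the probability density on $\R^d$ proportional to $e^{-\beta|\zeta|}$, where $B(e^\beta-1)=1$. Since $|\psi(\zeta-e_j)/\psi(\zeta)-1|\le e^\beta-1$, we have $0\le\mu_s*\psi\le2\psi$. So $\mu_s*\psi$ is a probability density with bounded second moment and with mean vector $A_{V_s}(i_s,\cdot)$.

Given the $V_s$, let $U_1,\dots,U_N$ be independent with these densities. Let $\zeta_1,\dots,\zeta_N$ be independent of each other and of $Y$, with density $\psi$. Then $Y+\sum_s\zeta_s$ and $\sum_sU_s$ have the same law, so we may realize all the variables on one space with these two sums equal. Bounding the variances of the two sums of independent terms gives
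\[
\E\Big|Y-\sum_sA_{V_s}(i_s,\cdot)\Big|\le C\sqrt N.
\]

The vectors $V_s-\bar V$ are bounded and exchangeable and sum to zero, so distinct ones have non-positive expected inner product. Hence $\E|\sum_{s:i_s=i}(V_s-\bar V)|\le C\sqrt N$ for each colour $i$. As $A_w$ is affine in $w$, it follows that
\begin{equation}\label{close}
\E|Y-xA_{\bar V}|\le C\sqrt N.
\end{equation}

It remains to move $\bar V$ into $P$. Let $\delta=\max_{i,j}\max(0,-\ell_{ij}(\bar V))$. Taking $x=Ne_i$ in \eqref{close} for each $i$, and using $Y_j\ge0$, gives $\E\delta\le C/\sqrt N$. Put $W=\bar V/(1+\delta)$. Then $\ell_{ij}(W)=(\delta+\ell_{ij}(\bar V))/(1+\delta)\ge0$, so $W\in P$, and
\begin{equation}\label{WV}
\E|W-\bar V|\le C/\sqrt N.
\end{equation}
The law of $W$ does not depend on $x$. Given $W$, obtain $Y'$ by recolouring the balls of $x$ independently with $A_W$. Then $Y'\sim K_{\rho'}(x,\cdot)$ and $\E|Y'-xA_W|\le C\sqrt N$. Combine this with \eqref{close} and \eqref{WV}.
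\end{proof}

For the lower bounds we construct a small violation on $r+1$ balls and amplify it by taking products of complex functionals. The amplification is modelled on the Bell inequality of Mermin (1990).

\begin{proof}[Proof of Theorem \ref{dich}(b),(c)]
Put $R=r+1$ and $z^*=(1,\dots,1)\in\Z_+^R$.

\smallskip\noindent
\emph{Step 1: a test function.} Choose a linear function $\theta$ on $\R^r$ such that

\smallskip\noindent
($\alpha$) no affine function agrees with $\theta^2$ at $r+2$ vertices of $P$;

\noindent
($\beta$) $\sum_b(z_b-1)\theta(a_b)\ne0$ whenever $a_0,\dots,a_r$ are affinely independent vertices of $P$ and $z\in\Z_+^R$ has $|z|=R$, $z\ne z^*$.

\smallskip\noindent
A generic $\theta$ has both properties. For ($\beta$), affine independence gives $\sum_b(z_b-1)a_b\ne0$. For ($\alpha$), any $r+2$ vertices carry an affine dependence with coefficients $(c_a)$ of minimal support. Fix a point $a'$ of the support. By minimality the rest of the support lies in two hyperplanes missing $a'$. So some quadratic polynomial $\Phi$ has $\sum_ac_a\Phi(a)\ne0$. Hence $\sum_ac_a\theta(a)^2$ is a non-zero polynomial in $\theta$, and ($\alpha$) holds for these vertices off its zero set.

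Let $h$ be an extreme point of the polyhedron of affine functions that dominate $\theta^2$ at the vertices of $P$. Then $h=\theta^2$ at $R$ affinely independent vertices $a_0,\dots,a_r$, and by ($\alpha$), $h>\theta^2$ at all other vertices. Let $\phi=\phi_\varepsilon$ be the complex affine function with $\phi(a_b)=e^{\ii\varepsilon\theta(a_b)}$. On bounded sets,
\begin{equation}\label{phi}
\phi=1+\ii\varepsilon\theta-\tfrac12\varepsilon^2h+O(\varepsilon^3),\qquad
|\phi|^2=1-\varepsilon^2(h-\theta^2)+O(\varepsilon^3).
\end{equation}
So for small $\varepsilon>0$ we have $|\phi|\le1$ at every vertex of $P$, and hence on $P$. Therefore
\begin{equation}\label{bell}
|\rho'[\phi^N]|\le1\qquad(\rho'\in\U_N).
\end{equation}

\smallskip\noindent
\emph{Step 2: a block of $R$ balls.} Let $\Sigma\subseteq P$ be the simplex with vertices $a_0,\dots,a_r$, and let $\bar a$ be its barycentre. For $|z|=R$ put
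\[
\rho^z=a_0^{\odot z_0}\odot\cdots\odot a_r^{\odot z_r},\qquad\theta_z=\sum_bz_b\theta(a_b),\qquad m_z=\binom RzR^{-R},
\]
so that $\bar a^{\odot R}=\sum_zm_z\rho^z$. For $x,y\in\X_R$ the numbers $c_z=m_z\rho^z[G_{xy}]$ are non-negative, with sum $G_{xy}(\bar a)$.

We claim that if $c_{z^*}>0$, then $c_z>0$ for some $z\ne z^*$. Up to positive factors, the $\rho^z$ are the dual basis to the monomials of degree $R$ in the barycentric coordinates of $\Sigma$. So otherwise $G_{xy}$ would be a positive multiple of the product of all $R$ coordinates. By Lemma \ref{rows}(b), one row would contain positive multiples of all of them. Then $P\subseteq\Sigma$, so $P=\Sigma$ and (H) holds, contrary to hypothesis.

Now
\[
\Big|\sum_zc_ze^{-\ii\varepsilon\theta_z}\Big|^2=G_{xy}(\bar a)^2-\sum_{z,z'}c_zc_{z'}\big(1-\cos\varepsilon(\theta_z-\theta_{z'})\big).
\]
The last sum is always non-negative. If $c_{z^*}>0$, it is at least a positive multiple of $\varepsilon^2$ for small $\varepsilon$, by the claim and ($\beta$). There are finitely many pairs $x,y\in\X_R$. So there is $\gamma>0$ such that, for all small $\varepsilon$, the complex functional
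\[
\tau=\sum_zm_ze^{-\ii\varepsilon\theta_z}\rho^z+\gamma\varepsilon^2e^{-\ii\varepsilon\theta_{z^*}}\rho^{z^*}
\]
satisfies
\begin{equation}\label{block}
|\tau[G_{xy}]|\le G_{xy}(\bar a)\qquad(x,y\in\X_R).
\end{equation}
On the other hand $\rho^z[\phi^R]=e^{\ii\varepsilon\theta_z}$, so $\tau[\phi^R]=1+\gamma\varepsilon^2$.

\smallskip\noindent
\emph{Step 3: many blocks.} Let $M=\lfloor N/R\rfloor$ and $T=\tau^{\odot M}\odot\bar a^{\odot(N-RM)}$. By \eqref{split} and \eqref{block}, $|T[G_{xy}]|\le G_{xy}(\bar a)$ for all $x,y\in\X_N$. Averaging over $x,y$ gives $|T[1]|\le1$. For small $\varepsilon$,
\[
|T[\phi^N]|=(1+\gamma\varepsilon^2)^M|\phi(\bar a)|^{N-RM}\ge\tfrac12(1+\gamma\varepsilon^2)^M.
\]
Write $T=T_1+\ii T_2$, where $T_1,T_2$ are real arrays. One of them, say $T'$, has $|T'[\phi^N]|\ge\frac14(1+\gamma\varepsilon^2)^M$. Then
\[
\rho=\frac{2\bar a^{\odot N}+T'}{2+T'[1]}
\]
is a Lancaster sequence, and
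\begin{equation}\label{viol}
|\rho[\phi^N]|\ge\tfrac1{12}(1+\gamma\varepsilon^2)^{\lfloor N/R\rfloor}-1.
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.} Fix a small $\varepsilon$. By \eqref{bell}, the sum of absolute coefficients in (c) is at least $|\rho[\phi^N]|$. It is also at least $\rho_0=1$. So \eqref{viol} proves (c).

For (b), take $\varepsilon=t/\sqrt N$, where $t$ is fixed with $e^{\gamma t^2/R}>36$. For large $N$, \eqref{viol} gives $|\rho[\phi^N]|\ge2$. Hence $|\rho[\phi^N]-\rho'[\phi^N]|\ge1$ for every $\rho'\in\U_N$. Put $H(y)=\prod_j\phi(v_j)^{y_j}$. By \eqref{phi},
\[
|\phi(v_j)|\le1+C/N,\qquad|\phi(v_j)-\phi(v_k)|\le C/\sqrt N.
\]
Changing one ball at a time gives $|H(y)-H(y')|\le C|y-y'|/\sqrt N$ on $\X_N$. Apply the first identity in \eqref{estim} to $\rho$ and to $\rho'$, with the same $X$ and an optimal coupling given $X$. This yields
\[
1\le C\,\mathcal W(\rho,\rho')/\sqrt N,
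\]
which is (b) for large $N$. For the finitely many remaining $N\ge r+1$, Theorem \ref{exact} gives $\Delta_N>0$.
\end{proof}

The sequences that are admissible for every number of balls can now be described with no assumption on the basis.

\begin{cor}
For a real array $(\rho_n)_{n\in\Z_+^r}$ the following are equivalent: its restriction to $|n|\le N$ lies in $\Lan_N$ for all $N$; this holds for infinitely many $N$; $\rho_n=\E[W^n]$ for a random point $W\in P$.
\end{cor}

\begin{proof}
The restrictions of a moment sequence on $P$ lie in $\U_N$. Conversely, suppose the restriction lies in $\Lan_N$. By \eqref{estim}, $\rho_n$ is the expected product of coordinates of $|n|$ points sampled without replacement from $V_1,\dots,V_N$. Sampling with replacement gives $\E[\bar V^n]$ instead, and the two differ by $O(1/N)$ for fixed $n$. By \eqref{WV}, $\rho_n=\E[W^n]+O(N^{-1/2})$, where $W\in P$ depends on $N$. Since $P$ is compact, we may pass to a weakly convergent subsequence.
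\end{proof}

\begin{rmk}
When condition (iii) of Theorem \ref{exact} fails, $\Lan_N$ has extreme points that are not urn sequences. We do not list them, and we have not optimized the constants in Theorem \ref{dich}. Such points already occur for three equally likely colours with $r=2$ and $N\ge3$, whatever the basis, since no basis on that distribution has the hypergroup property.
\end{rmk}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Aubrun, G., Lami, L. and Palazuelos, C. (2019). Universal entangleability of non-classical theories. arXiv:1910.04745.
\item Bakry, D. and Huet, N. (2008). The hypergroup property and representation of Markov kernels. \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. 1934, 295--347.
\item Barrett, J. and Leifer, M. (2009). The de Finetti theorem for test spaces. \emph{New J. Phys.} 11, 033024.
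\item Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. \emph{Ann. Probab.} 8, 745--764.
\item Diaconis, P. and Griffiths, R. C. (2014). An introduction to multivariate Krawtchouk polynomials and their applications. \emph{J. Statist. Plann. Inference} 154, 39--53.
\item Diaconis, P. and Griffiths, R. C. (2019). Reproducing kernel orthogonal polynomials on the multinomial distribution. \emph{J. Approx. Theory} 242, 1--30. arXiv:1802.07122.
\item Eagleson, G. K. (1969). A characterization theorem for positive definite sequences on the Krawtchouk polynomials. \emph{Austral. J. Statist.} 11, 29--38.
\item Griffiths, R. C. (1971). Orthogonal polynomials on the multinomial distribution. \emph{Austral. J. Statist.} 13, 27--35.
\item Griffiths, R. C. (2016). Lancaster distributions and Markov chains with multivariate Poisson--Charlier, Meixner and Hermite--Chebycheff polynomial eigenfunctions. \emph{J. Approx. Theory} 207, 139--164.
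\item Mermin, N. D. (1990). Extreme quantum entanglement in a superposition of macroscopically distinct states. \emph{Phys. Rev. Lett.} 65, 1838--1840.
\item Zeiss, J. A., Ko{\ss}mann, G., Schwonnek, R. and Pl\'avala, M. (2026). Finite de Finetti for convex bodies and polynomial optimization. arXiv:2601.15184.
\item Ziegler, G. M. (1995). \emph{Lectures on Polytopes}. Springer, New York.
\end{list}
}

\end{document}
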